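\documentclass{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\Sob}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{Two Positive Normalized Solutions to the Br\'ezis--Nirenberg Problem on Star-shaped Domains: A Short Proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Song and Zou proved that the Br\'ezis--Nirenberg problem with small prescribed mass on a star-shaped bounded domain has two positive solutions, a normalized ground state and a solution of mountain pass (M-P) type. We give a short proof with two new steps. First, every M-P path can be replaced, without raising its maximal energy, by a path whose norm is controlled by that energy. This removes the monotonicity trick and all approximating problems. Second, we estimate the M-P level using the maximum of the ground state and a bubble instead of their sum. The strict energy gain then follows from the Sobolev inequality, and there are no interaction terms to expand. The proof covers the whole range of parameters of Song and Zou, and it needs no upper bound on the dimension when the perturbation is focusing.
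\end{abstract}

\section{Introduction}

This paper is about the problem
\begin{equation}\label{eq}
\left\{
\begin{aligned}
&-\Delta u=\lambda u+|u|^{2^*-2}u+a|u|^{p-2}u\quad\text{in }\Omega,\\
&u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,\qquad \int_\Omega u^2\,dx=c,
\end{aligned}
\right.
\end{equation}
in which $c>0$ is given and $\lambda\in\R$ is unknown. Throughout, $N\ge3$, $2^*=2N/(N-2)$, and $\Omega\subset\R^N$ is a smooth bounded domain that is star-shaped with respect to $0\in\Omega$. We assume $2<p<2^*$ if $a\le0$, and $2+4/N<p<2^*$ if $a>0$. The choice of $p$ is immaterial when $a=0$.

For fixed $\lambda$ and free mass, the equation goes back to Br\'ezis and Nirenberg \cite{BN}. For $a=0$ and small prescribed mass, Noris, Tavares and Verzini \cite{NTV} found a local minimizer of the energy. Song and Zou \cite{SZ} obtained both a normalized ground state and an M-P solution of \eqref{eq}, under explicit bounds on $c$. Our purpose is to give a simpler proof of their two theorems.

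Several other works construct the second solution for small masses. Pierotti, Verzini and Yu \cite{PVY} treat $a=0$, and Jin and Zhang \cite{JZ} treat $a\ge0$, in both cases with an additional condition on $\Omega$ when $N=3$. Chang, Liu and Yan \cite{CLY} allow any smooth bounded domain for $a=0$, by subcritical approximation and blow-up analysis. Wang and Xie \cite{WX} adapt the scheme of \cite{SZ} to Kirchhoff equations. Like \cite{SZ}, all these papers rely on the monotonicity trick of Struwe and Jeanjean \cite{St,J99}. For subcritical powers, a different route to normalized solutions, through action ground states, is developed in \cite{DDGS}.

\medskip
We keep the variational setting of \cite{SZ}. Write $|\cdot|_k$ for the norm of $L^k(\Omega)$, $\|u\|=|\nabla u|_2$ for that of $H_0^1(\Omega)$, and $u^\pm=\max\{\pm u,0\}$. Let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue of $-\Delta$, and put
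\[
\gamma_p=N\Big(\frac12-\frac1p\Big)\in(0,1),\qquad q=p\gamma_p\in(0,2^*).
\]
Then $q>2$ when $a>0$. Let $\Sob$ and $\mathcal C_p$ be the best constants in the inequalities $\Sob|u|_{2^*}^2\le\|u\|^2$ and $|u|_p\le\mathcal C_p\|u\|^{\gamma_p}|u|_2^{1-\gamma_p}$ on $H_0^1(\Omega)$. Define
\begin{gather*}
E(u)=\frac12\|u\|^2-\frac1{2^*}|u^+|_{2^*}^{2^*}-\frac ap|u^+|_p^p,\qquad
P(u)=\|u\|^2-|u^+|_{2^*}^{2^*}-a\gamma_p|u^+|_p^p,\\
S_c^+=\{u\in H_0^1(\Omega):|u^+|_2^2=c\},\qquad
\G=\{u\in S_c^+:P(u)>0\},\qquad \nu_c=\inf_{\G}E.
\end{gather*}

\begin{definition}
Let $\mathcal K_c$ be the set of all $u\in H_0^1(\Omega)$, of any sign, that have $|u|_2^2=c$ and solve the differential equation in \eqref{eq} for some $\lambda$. A normalized ground state is a minimizer on $\mathcal K_c$ of
\[
\tilde E(u):=E(|u|)=\frac12\|u\|^2-\frac1{2^*}|u|_{2^*}^{2^*}-\frac ap|u|_p^p .
\]
\end{definition}

The following constants let us treat all signs of $a$ together. If $a\le0$, set $r=2^*$ and $\rho=\Sob^{N/2}$. If $a>0$, set $r=q$ and
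\begin{equation}\label{rho}
\rho=\max_{\xi\in(0,1)}\min\bigg\{\xi^{(N-2)/2}\Sob^{N/2},\
\Big(\frac{1-\xi}{a\gamma_p\mathcal C_p^p\,c^{(p-q)/2}}\Big)^{2/(q-2)}\bigg\}.
\end{equation}
In both cases let $\kappa=\frac12-\frac1r$, so that $\kappa\rho=\frac1N\Sob^{N/2}$ for $a\le0$. Our hypothesis on the mass is
\begin{equation}\label{H}
\frac c2\|u\|^2+\frac{a^-}{p}\,c^{p/2}|u^+|_p^p<\kappa\rho\qquad\text{for some }u\in S_1^+. \tag{H}
\end{equation}
For $a\ge0$ it reads $c\lambda_1(\Omega)<2\kappa\rho$. Each of the three mass conditions of \cite{SZ} implies \eqref{H}; see Remark \ref{compare}.

\begin{theorem}\label{T1}
Assume \eqref{H}. Then $0<\nu_c<\kappa\rho$, and $\nu_c$ is attained at some $u_c\in\G$. The function $u_c$ is a positive solution of \eqref{eq} and a normalized ground state. Its multiplier satisfies $\lambda_c>0$ if $a\le0$, and $\lambda_c<\lambda_1(\Omega)$ if $a\ge0$.
\end{theorem}

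Given an end point $v\in S_c^+\setminus\G$, the M-P level is
\[
m(c)=\inf_{\gamma\in\Gamma}\max_{t\in[0,1]}E(\gamma(t)),\quad
\Gamma=\{\gamma\in C([0,1],S_c^+):\gamma(0)=u_c,\ \gamma(1)=v\}.
\]

\begin{theorem}\label{T2}
Assume \eqref{H}, and assume $p<2^*-1$ if $a<0$. Let $v\in S_c^+\setminus\G$ be any end point with $E(v)<m(c)$. Such points exist, and they include every $v\in S_c^+\setminus\G$ with $E(v)\le\nu_c$. Then $m(c)$ does not depend on $v$,
\[
\nu_c<m(c)<\nu_c+\frac1N\Sob^{N/2},
\]
and \eqref{eq} has a second positive solution $\tilde u_c\ne u_c$, of M-P type, with $E(\tilde u_c)=m(c)$. Its multiplier satisfies $\tilde\lambda_c>0$ if $a\le0$, and $\tilde\lambda_c<\lambda_1(\Omega)$ if $a\ge0$.
\end{theorem}

Theorem \ref{T2} involves two difficulties, and we shorten the treatment of both.

\emph{Finding a bounded Palais--Smale (PS) sequence.} In \cite{SZ}, $E$ is embedded in a family $E_\theta$. One proves a uniform M-P geometry and the continuity of several levels in $\theta$, solves the perturbed problem for almost every $\theta$, and lets $\theta\to1$. We use $E$ alone. We stop a path when it first leaves $\G$ and continue it by an inward dilation. The first piece is bounded because $E$ is coercive on $\G$. Along the second piece the energy decreases, and it is negative after dilation by a fixed factor. Almost optimal paths can therefore be taken in a fixed ball, and the ordinary gradient flow gives a bounded (PS) sequence.

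\emph{Estimating the level.} In \cite{SZ}, as in \cite{Ta,JL,WW}, a bubble $\varphi$ is added to the first solution. The energy of the sum is expanded with the help of the equation, and the interaction terms are compared. We use instead the exact identity
\[
E(\max\{u_c,\varphi\})=E(u_c)+E(\varphi)-E(\min\{u_c,\varphi\}).
\]
The minimum is a small function, so the Sobolev inequality bounds its energy from below. This gives the required gain in every dimension.

Much of the rest is borrowed. From \cite{SZ} we take the set $\G$ and its basic properties, the inward dilations, the compactness threshold, and the rescaling that restores the mass in Section \ref{S5} (see also \cite{WW}). We prove all that we need of these. On $\R^N$, moving along dilations is the usual way to compare an M-P level with the Pohozaev constraint \cite{J97,BS}. That (PS) sequences can be found near almost optimal paths is a standard principle \cite{Gh,Wi}. The max--min identity is classical in the calculus of variations; see for instance \cite{Mo}. What we have not found in earlier work is the norm bound of Lemma \ref{cut} as a substitute for the monotonicity trick, and the use of the identity for the level estimate.

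\begin{remark}\label{compare}
Theorems \ref{T1} and \ref{T2} contain Theorems 1.2 and 1.3 of \cite{SZ}. Indeed, write $\Lambda_{2,u}=\frac12\|u\|^2$. Among other things, conditions (1.4)--(1.6) of \cite{SZ} require the following, for some $u\in S_1^+$ and some $\xi,\tau\in(0,1)$.
\begin{itemize}
\item[(1)] For $a=0$: $c\Lambda_{2,u}<\frac1N\Sob^{N/2}$. This is \eqref{H}.
\item[(2)] For $a>0$: $c\Lambda_{2,u}<\kappa\xi^{(N-2)/2}\Sob^{N/2}$ and
\[
c<\Big(\frac{1-\xi}{a\gamma_p\mathcal C_p^p}\Big)^{2/(p-2)}\Big(\frac{\kappa}{\Lambda_{2,u}}\Big)^{(q-2)/(p-2)}.
\]
Raise the last inequality to the power $\frac{p-2}{q-2}=1+\frac{p-q}{q-2}$. We see that $c\Lambda_{2,u}/\kappa$ is less than both entries in \eqref{rho}, which gives \eqref{H}.
\item[(3)] For $a<0$: $c\Lambda_{2,u}<\frac\tau N\Sob^{N/2}$ and $c^{p/2}/\Lambda_{4,u}<\frac{1-\tau}N\Sob^{N/2}$, where $\Lambda_{4,u}=p/(|a|\,|u^+|_p^p)$. The sum of the two inequalities is \eqref{H}.
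\end{itemize}
In (3) we use the value of $\Lambda_{4,u}$ that the proof in \cite{SZ} uses. The statement there has $|u^+|_p^p$ in the numerator, which is a misprint (Remark \ref{misprint}).
\end{remark}

\begin{remark}
For $a>0$, the second solution is obtained in \cite{SZ} only when $N\le5$. Higher dimensions are reached in \cite{JZ} for sufficiently small $c$, and Theorem \ref{T2} covers them in the whole range \eqref{H}. For $a<0$, the condition $2<p<2^*-1$ itself forces $N\le5$.
\end{remark}

\medskip
\noindent\textbf{Open problems and overview of the paper}
\medskip

Like \cite{SZ}, we do not decide whether a second solution exists when $a<0$ and $p\ge2^*-1$. In that range the term $|a|\,|\varphi|_p^p$ is no longer negligible against the gain. Our argument also says nothing about domains that are not star-shaped.

Section \ref{S2} collects the tools common to both theorems, and Section \ref{S3} deduces Theorem \ref{T1}. Section \ref{S4} produces the bounded (PS) sequence. Section \ref{S5} estimates its level and concludes.

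\section{Preliminary}\label{S2}

From now on \eqref{H} is assumed, and functions are extended by zero outside $\Omega$. For $t\ge1$ let $(t\star u)(x)=t^{N/2}u(tx)$. Since $\Omega$ is star-shaped, $(t,u)\mapsto t\star u$ maps $[1,\infty)\times H_0^1(\Omega)$ continuously into $H_0^1(\Omega)$. It preserves $S_c^+$, and $\|t\star u\|=t\|u\|$. We have
\begin{align}
E(t\star u)&=\frac{t^2}2\|u\|^2-\frac{t^{2^*}}{2^*}|u^+|_{2^*}^{2^*}-\frac{t^q}{q}\,a\gamma_p|u^+|_p^p\label{fib0}\\
&=\frac{t^r}{r}P(u)+\Big(\frac{t^2}2-\frac{t^r}r\Big)\|u\|^2+\Big(\frac{t^q}q-\frac{t^{2^*}}{2^*}\Big)Q(u),\label{fib}
\end{align}
where $Q(u)=|a|\gamma_p|u^+|_p^p$ if $a\le0$, and $Q(u)=|u^+|_{2^*}^{2^*}$ if $a>0$. In both cases $Q\ge0$.

\begin{proposition}\label{geo}
There is $T>1$ such that the following hold for all $u\in S_c^+$.
\begin{itemize}
\item[(1)] If $P(u)\ge0$, then $E(u)\ge\kappa\|u\|^2$.
\item[(2)] If $P(u)\le0$, then $t\mapsto E(t\star u)$ is nonincreasing on $[1,\infty)$ and $E(T\star u)<0$.
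\item[(3)] If $P(u)\le0$, then $\|u\|^2\ge\rho$. In particular, $E(u)\ge\kappa\rho$ if $P(u)=0$.
\end{itemize}
Moreover, $\G\ne\emptyset$ and $0<\nu_c<\kappa\rho$.
\end{proposition}

\begin{proof}
For (1), take $t=1$ in \eqref{fib}. For (2), note that all three terms of \eqref{fib} are nonincreasing in $t\ge1$, because $2<r$ and $q<2^*$. It suffices to choose $T$ so large that both brackets are negative at $t=T$.

For (3), suppose $\|u\|^2<\rho$. If $a\le0$, the Sobolev inequality gives $|u^+|_{2^*}^{2^*}<\|u\|^2$. If $a>0$ and $\xi$ is optimal in \eqref{rho}, then
\begin{gather*}
|u^+|_{2^*}^{2^*}\le\Sob^{-2^*/2}\|u\|^{2^*}<\xi\|u\|^2,\\
a\gamma_p|u^+|_p^p\le a\gamma_p\mathcal C_p^p\,c^{(p-q)/2}\|u\|^q<(1-\xi)\|u\|^2.
\end{gather*}
In both cases $P(u)>0$.

Finally, take $u$ as in \eqref{H}. Then $E(\sqrt c\,u)<\kappa\rho$. Also $\|\sqrt c\,u\|^2<2\kappa\rho<\rho$, so $\sqrt c\,u\in\G$ by (3). Hence $\nu_c<\kappa\rho$, while (1) gives $\nu_c\ge\kappa\lambda_1(\Omega)c>0$.
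\end{proof}

\begin{remark}\label{misprint}
With $\Lambda_{4,u}=\frac p{|a|}|u^+|_p^p$, as printed in \cite{SZ}, the conclusion $\nu_c<\frac1N\Sob^{N/2}$ would be false. Take the domain $L\Omega$, with $c=c_1L^2$ and $a=-c^{-p/2}$. Testing with $L^{-N/2}u(x/L)$ for a fixed $u\in S_1^+$ shows that the printed condition holds for a small fixed $c_1$ and all small $L$. But the last term of \eqref{fib} at $t=1$ and H\"older's inequality give $\nu_c\ge(\frac1q-\frac1{2^*})\gamma_p|L\Omega|^{1-p/2}$, which tends to $\infty$ as $L\to0$.
\end{remark}

\begin{lemma}[Solutions]\label{sol}
Let $u\in\mathcal K_c$ have multiplier $\lambda$. Then $\tilde E(u)\ge\nu_c$. If moreover $u\ge0$, then $u$ is continuous and positive in $\Omega$, $u\in\G$, $\lambda>0$ for $a\le0$, and $\lambda<\lambda_1(\Omega)$ for $a\ge0$.
\end{lemma}

\begin{proof}
By the Br\'ezis--Kato theorem \cite{BK} and elliptic regularity, $u\in C^2(\overline\Omega)$. The Pohozaev identity \cite[Theorem B.1]{Wi}, with $\lambda$ eliminated by testing the equation with $u$, reads
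\[
P(|u|)=\frac12\int_{\partial\Omega}|\nabla u|^2\,x\cdot\mathbf n\,dS,
\]
where $\mathbf n$ is the outer normal. Since $x\cdot\mathbf n\ge0$, either $|u|\in\G$ or $P(|u|)=0$. In both cases $E(|u|)\ge\nu_c$, by Proposition \ref{geo}.

Let $u\ge0$. The strong maximum principle and Hopf's lemma give $u>0$ in $\Omega$ and $\nabla u\ne0$ on $\partial\Omega$. As $\int_{\partial\Omega}x\cdot\mathbf n\,dS=N|\Omega|>0$, we get $P(u)>0$. Testing the equation with $u$, and with a first eigenfunction $e_1>0$, yields
\begin{gather*}
\lambda c=P(u)-a(1-\gamma_p)|u|_p^p,\\
(\lambda_1(\Omega)-\lambda)\int_\Omega ue_1\,dx=\int_\Omega(u^{2^*-1}+au^{p-1})e_1\,dx.
\end{gather*}
The two bounds on $\lambda$ follow.
\end{proof}

Both solutions will come from the same flow. Let $M(u)=\frac12|u^+|_2^2$. The gradients $\nabla E$ and $\nabla M$ in $H_0^1(\Omega)$ are locally Lipschitz, and $\langle\nabla M(u),u\rangle=|u^+|_2^2$. So the field
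\[
V(u)=\nabla E(u)-\lambda(u)\nabla M(u),\qquad
\lambda(u)=\frac{\langle\nabla E(u),\nabla M(u)\rangle}{\|\nabla M(u)\|^2},
\]
is locally Lipschitz on the open set $\{u^+\neq0\}$, and it is orthogonal to $\nabla M$. A \emph{(PS) sequence at level $\ell$} is a sequence $\{u_n\}\subset S_c^+$ with $E(u_n)\to\ell$ and $V(u_n)\to0$.

Let $\eta_t$ be the flow of $-V/(1+\|V\|)$. It preserves the closed set $S_c^+$ and has speed less than $1$. Hence it is defined and continuous on $S_c^+$ for all $t\ge0$. It fixes the solutions of \eqref{eq}, and
\[
\frac{d}{dt}E(\eta_t(u))=-\frac{\|V(\eta_t(u))\|^2}{1+\|V(\eta_t(u))\|}\le0 .
\]

\begin{lemma}\label{flow}
Let $\{w_n\}\subset S_c^+$ be bounded, with $E(w_n)\to\ell$ and $E(\eta_1(w_n))\to\ell$. Then there is a bounded (PS) sequence at level $\ell$.
\end{lemma}

\begin{proof}
By the mean value theorem there are $t_n\in(0,1)$ such that $u_n=\eta_{t_n}(w_n)$ satisfies
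\[
\frac{\|V(u_n)\|^2}{1+\|V(u_n)\|}=E(w_n)-E(\eta_1(w_n))\to0.
\]
Moreover $\|u_n\|\le\|w_n\|+1$ and $E(\eta_1(w_n))\le E(u_n)\le E(w_n)$.
\end{proof}

\begin{lemma}[Compactness]\label{comp}
If there is a bounded (PS) sequence at a level $\ell<\nu_c+\frac1N\Sob^{N/2}$, then \eqref{eq} has a positive solution $u$ with $E(u)=\ell$.
\end{lemma}

\begin{proof}
Let $\{u_n\}$ be such a sequence. From $\langle V(u_n),u_n\rangle\to0$ we get
\begin{equation}\label{test}
\|u_n\|^2=\lambda(u_n)c+|u_n^+|_{2^*}^{2^*}+a|u_n^+|_p^p+o(1),
\end{equation}
so $\lambda(u_n)$ is bounded. Along a subsequence, $\lambda(u_n)\to\lambda$, and $u_n\to u$ weakly in $H_0^1(\Omega)$, strongly in $L^2$ and $L^p$, and almost everywhere. We may also assume $\|u_n-u\|^2\to d\ge0$. Then $u\in S_c^+$ and
\[
-\Delta u=\lambda u^++(u^+)^{2^*-1}+a(u^+)^{p-1}.
\]
Testing with $u^-$ gives $u\ge0$. By Lemma \ref{sol}, $u$ solves \eqref{eq} and $E(u)\ge\nu_c$.

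Weak convergence and the Br\'ezis--Lieb lemma \cite{BL} give
\[
\|u_n\|^2=\|u\|^2+d+o(1),\qquad |u_n^+|_{2^*}^{2^*}=|u|_{2^*}^{2^*}+|u_n^+-u|_{2^*}^{2^*}+o(1).
\]
Subtracting from \eqref{test} the corresponding identity for $u$, we find $|u_n^+-u|_{2^*}^{2^*}\to d$. Hence $\ell=E(u)+d/N$, and so $d<\Sob^{N/2}$. On the other hand $|u_n^+-u|\le|u_n-u|$, so the Sobolev inequality gives $\Sob d^{2/2^*}\le d$. Thus $d=0$ and $E(u)=\ell$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S3}

\begin{proof}
The bounds on $\nu_c$ are in Proposition \ref{geo}. Take $w_n\in\G$ with $E(w_n)\to\nu_c$ and $E(w_n)<\kappa\rho$. This sequence is bounded by Proposition \ref{geo}(1). By Proposition \ref{geo}(3), the flow line starting at $w_n$ never meets $\{P=0\}$, so it stays in $\G$. Therefore $\nu_c\le E(\eta_1(w_n))\le E(w_n)$. Lemmas \ref{flow} and \ref{comp} give a positive solution $u_c$ with $E(u_c)=\nu_c$. The remaining assertions follow from Lemma \ref{sol}.
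\end{proof}

\section{The bounded (PS) sequence}\label{S4}

It is convenient to leave the end point free. Define
\begin{gather*}
\Gamma_0=\{\gamma\in C([0,1],S_c^+):\gamma(0)=u_c,\ E(\gamma(1))<0\},\\
m_0=\inf_{\gamma\in\Gamma_0}\max_{t\in[0,1]}E(\gamma(t)).
\end{gather*}
By \eqref{fib0}, $E(t\star u_c)\to-\infty$ as $t\to\infty$, so $\Gamma_0\neq\emptyset$. By Proposition \ref{geo}(1), every path in $\Gamma_0$ ends outside $\G$.

\begin{proposition}\label{PS}
We have $m_0\ge\kappa\rho$, and there is a bounded (PS) sequence at level $m_0$.
\end{proposition}

The key is the following observation.

\begin{lemma}[Bounded paths]\label{cut}
Let $\gamma$ be a path in $S_c^+$ from $u_c$ to a point outside $\G$, along which $E\le b$. Then $b\ge\kappa\rho$, and there is a path in $\Gamma_0$ all of whose points $u$ satisfy
\[
E(u)\le b\qquad\text{and}\qquad\|u\|^2\le T^2b/\kappa .
\]
\end{lemma}

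\begin{proof}
Follow $\gamma$ up to the first point $w$ at which $P(w)=0$, and continue with $t\star w$, $1\le t\le T$. We apply Proposition \ref{geo}. By (3), $b\ge E(w)\ge\kappa\rho$. On the first piece $P\ge0$, so $\|u\|^2\le b/\kappa$ by (1). On the second piece $\|t\star w\|^2=t^2\|w\|^2\le T^2b/\kappa$. By (2), $E(t\star w)\le E(w)\le b$ and $E(T\star w)<0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PS}]
By Lemma \ref{cut}, $m_0\ge\kappa\rho$, and there are paths $\gamma_n\in\Gamma_0$, all contained in one ball of $H_0^1(\Omega)$, along which $E\le m_0+1/n$. The map $\eta_1$ fixes $u_c$ and does not increase $E$, so $\eta_1\circ\gamma_n\in\Gamma_0$. Hence some point $w_n$ of $\gamma_n$ satisfies
\[
m_0\le E(\eta_1(w_n))\le E(w_n)\le m_0+1/n .
\]
Now apply Lemma \ref{flow}.
\end{proof}

The next lemma relates $m_0$ to the level with a fixed end point.

\begin{lemma}\label{end}
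For every end point $v\in S_c^+\setminus\G$ we have $m(c)=\max\{m_0,E(v)\}$.
\end{lemma}

\begin{proof}
Lemma \ref{cut} gives $m(c)\ge m_0$, and clearly $m(c)\ge E(v)$. Conversely, let $\gamma\in\Gamma_0$ end at $w$. Apply the map $u\mapsto\sqrt c\,u/|u^+|_2$ to the broken line through $w,w^+,v^+,v$. This gives a path $\beta$ in $S_c^+$ from $w$ to $v$. By \eqref{fib0} and the compactness of $\beta$, there is $\tau>1$ such that $E<0$ along $\tau\star\beta$.

Now follow $\gamma$, dilate $w$ to $\tau\star w$, follow $\tau\star\beta$ to $\tau\star v$, and undo the dilation to reach $v$. This path belongs to $\Gamma$. Since $w,v\notin\G$, Proposition \ref{geo}(2) shows that its energy never exceeds $\max\{\max_\gamma E,E(v)\}$. Take the infimum over $\gamma$.
\end{proof}

\section{Proof of Theorem \ref{T2}}\label{S5}

It remains to place $m_0$ below the threshold of Lemma \ref{comp}.

\begin{proposition}\label{level}
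If $a\ge0$, or if $a<0$ and $p<2^*-1$, then $m_0<\nu_c+\frac1N\Sob^{N/2}$.
\end{proposition}

Put $\sigma=(N-2)/2$. The Aubin--Talenti functions
\[
U_\eps(x)=[N(N-2)]^{\sigma/2}\Big(\frac{\eps}{\eps^2+|x|^2}\Big)^{\sigma}
\]
satisfy $\int_{\R^N}|\nabla U_\eps|^2dx=\int_{\R^N}U_\eps^{2^*}dx=\Sob^{N/2}$; see \cite[Chapter 1]{Wi}. Fix a ball $B_R$ centered at $0$ with $\overline{B_R}\subset\Omega$. Let $h_\eps=O(\eps^\sigma)$ be the value of $U_\eps$ on $\partial B_R$, and set
\[
\varphi_\eps=(U_\eps-h_\eps)^+\in H_0^1(B_R).
\]
Below, $C$ denotes positive constants independent of $\eps$ and of the parameter $s$.

\begin{lemma}\label{bub}
As $\eps\to0^+$, the following hold.
\begin{itemize}
\item[(1)] $\|\varphi_\eps\|^2\le\Sob^{N/2}$ and $|\varphi_\eps|_{2^*}^{2^*}\ge\Sob^{N/2}-C\eps^{2\sigma}$.
\item[(2)] $\varphi_\eps\ge2^{-\sigma}$ on $B_{\sqrt\eps}$, and $\varphi_\eps(x)\le C(\eps/|x|^2)^\sigma$ for all $x\neq0$.
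\item[(3)] If $p<2^*-1$, then $|\varphi_\eps|_p^p=o(\eps^\sigma)$.
\end{itemize}
\end{lemma}

\begin{proof}
The gradient bound and (2) are immediate from the definitions. By convexity, $\varphi_\eps^{2^*}\ge U_\eps^{2^*}-2^*h_\eps U_\eps^{2^*-1}$ on $\R^N$. By scaling, $\int_{\R^N}U_\eps^{2^*-1}dx=C\eps^\sigma$. This proves (1).

For (3), choose $\theta\in(1/p,1)$ with $p(1+\theta)<2^*$, that is, $p(1+\theta)\sigma<N$. Since $\eps^2+|x|^2\ge\eps^{1-\theta}|x|^{1+\theta}$,
\[
|\varphi_\eps|_p^p\le C\eps^{p\theta\sigma}\int_{B_R}|x|^{-p(1+\theta)\sigma}dx=o(\eps^\sigma).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{level}]
Let $g(s)=(s^2/2-s^{2^*}/2^*)\Sob^{N/2}$. Its maximum over $s\ge0$ is $\frac1N\Sob^{N/2}$, attained only at $s=1$. Fix $s_0>1$ with $\nu_c+g(s_0)<0$, and let $\delta=\min_{\overline{B_R}}u_c>0$. For $s\in[0,s_0]$ define
\begin{gather*}
w=\max\{u_c,s\varphi_\eps\},\qquad z=\min\{u_c,s\varphi_\eps\},\\
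\mu=|w|_2/\sqrt c\ge1,\qquad W_s(x)=\mu^\sigma w(\mu x).
\end{gather*}
Then $|W_s|_2^2=\mu^{-2}|w|_2^2=c$ and $W_0=u_c$. Taking positive parts and dilating are continuous operations in $H_0^1(\Omega)$, so $s\mapsto W_s$ is a path in $S_c^+$.

At almost every point, $(w,\nabla w)$ and $(z,\nabla z)$ are equal, in some order, to $(u_c,\nabla u_c)$ and $(s\varphi_\eps,s\nabla\varphi_\eps)$. Therefore
\[
E(w)=\nu_c+E(s\varphi_\eps)-E(z).
\]
Passing from $w$ to $W_s$ preserves $\|\cdot\|$ and $|\cdot|_{2^*}$, and multiplies $|\cdot|_p^p$ by $\mu^{-\alpha}$, where $\alpha=N-p\sigma\in(0,2)$. With Lemma \ref{bub}(1) we obtain
\begin{equation}\label{main}
E(W_s)\le\nu_c+g(s)-E(z)+\mathcal R+C\eps^{2\sigma},
\end{equation}
where
\[
\mathcal R=\frac ap\Big[(1-\mu^{-\alpha})|w|_p^p-|s\varphi_\eps|_p^p\Big].
\]
All estimates below are uniform in $s\in[0,s_0]$.

\medskip
\noindent\textbf{The gain $E(z)$.} We have $0\le z\le\min\{u_c,s_0\varphi_\eps\}$, so $|z|_{2^*}\to0$ as $\eps\to0$, by dominated convergence. Since $p>2$, the Sobolev and H\"older inequalities give, for small $\eps$,
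\[
E(z)\ge\frac{\Sob}2|z|_{2^*}^2-\frac1{2^*}|z|_{2^*}^{2^*}-C|z|_{2^*}^p\ge\frac{\Sob}4|z|_{2^*}^2 .
\]
By Lemma \ref{bub}(2), $z\ge s\min\{\delta/s_0,2^{-\sigma}\}$ on $B_{\sqrt\eps}$. As $|B_{\sqrt\eps}|^{2/2^*}=|B_1|^{2/2^*}\eps^\sigma$, there is a constant $K>0$ such that
\begin{equation}\label{gain}
E(z)\ge Ks^2\eps^\sigma .
\end{equation}

\noindent\textbf{The remainder $\mathcal R$.} If $a=0$, then $\mathcal R=0$. If $a<0$, then $\mathcal R\le\frac{|a|}p|s\varphi_\eps|_p^p=o(\eps^\sigma)$ by Lemma \ref{bub}(3).

If $a>0$, let $A=\{x\in\Omega:s\varphi_\eps>u_c\}\subset B_R$. On $A$ we have $\varphi_\eps>\delta/s_0$, so $|A|\le C\eps^{N/2}$ by Lemma \ref{bub}(2). Since $w=u_c$ outside $A$,
\[
1-\mu^{-\alpha}\le1-\mu^{-2}\le\mu^2-1\le\frac1c\int_Aw^2\,dx .
\]
Also $|w|_p\le C$, and $w=s\varphi_\eps$ on $A$. The function $y\mapsto Cy^2-y^p$ is bounded above on $[0,\infty)$, so
\[
\mathcal R\le\frac ap\int_A(Cw^2-w^p)\,dx\le C|A|=o(\eps^\sigma).
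\]

\noindent\textbf{Conclusion.} In every case, \eqref{main} and \eqref{gain} give
\[
E(W_s)\le\nu_c+g(s)-Ks^2\eps^\sigma+o(\eps^\sigma),\qquad 0\le s\le s_0 .
\]
For small $\eps$ the right-hand side is less than $\nu_c+\frac1N\Sob^{N/2}$. On $[0,\frac12]$ this holds because $g(s)\le g(\frac12)<g(1)$, and on $[\frac12,s_0]$ because $Ks^2\ge K/4$. Moreover $E(W_{s_0})<0$ for small $\eps$. So the path $t\mapsto W_{ts_0}$ lies in $\Gamma_0$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Propositions \ref{geo}, \ref{PS} and \ref{level},
\[
\nu_c<\kappa\rho\le m_0<\nu_c+\frac1N\Sob^{N/2}.
\]
Let $v\in S_c^+\setminus\G$. By Lemma \ref{end}, $E(v)<m(c)$ holds exactly when $E(v)<m_0$, and then $m(c)=m_0$. This is the case whenever $E(v)\le\nu_c$, for instance at the end point of any path in $\Gamma_0$.

Proposition \ref{PS} and Lemma \ref{comp} give a positive solution $\tilde u_c$ of \eqref{eq} with $E(\tilde u_c)=m_0>E(u_c)$. The bounds on $\tilde\lambda_c$ are those of Lemma \ref{sol}.
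\end{proof}

\end{document}
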